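\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\W}{\mathbb{W}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\BFF}{\mathrm{BFF}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MPT}{\mathrm{MPT}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tin}{t_{in}}
\newcommand{\tout}{t_{out}}
\newcommand{\ctx}{\tin,\tout}
\newcommand{\up}{\upharpoonright}
\newcommand{\s}[1]{\mathtt{#1}}

\title{A tier-based characterization of Feasible Functionals\\ without lambda closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
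Hainry, Kapron, Marion and P\'echoux proved that type-2 polynomial time, $\BFF_2$, is the simply typed lambda closure of the terminating while programs accepted by a tier-based type system. We remove the closure. With one more typing rule and no new syntax, the while programs alone compute exactly $\BFF_2$. Termination can be replaced by a syntactic condition, and the resulting set of programs is recognizable in linear time. We also determine how much closure the original system needs. Every operator whose running time is a second-order polynomial of depth $d$ is a composition of $d+1$ of its programs, and some such operator is denoted by no lambda-term that nests programs only $d$ deep. For the class $\MPT$ of Kapron and Steinberg, the optimal number of factors is $d$.
\end{abstract}

\section{Introduction}

The Basic Feasible Functionals $\BFF_2$, which go back to Mehlhorn~\cite{Meh76}, are the standard notion of polynomial time for computations with a function as input. Kapron and Cook~\cite{KC96} identified them with the functionals that oracle machines compute in second-order polynomial time. Such time bounds are awkward to verify, so one would like them to follow from typing.

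Hainry, Kapron, Marion and P\'echoux~\cite{HKMP22} designed a tier-based type system for while programs with oracle calls, with type inference in cubic time. Let $\ST$ be the set of its typable and terminating programs, $\sem{\ST}$ the functionals they compute, and $\lambda(X)_2$ the type-2 part of the simply typed lambda closure of $X$. Their main theorem is
\[\lambda(\sem{\ST})_2=\BFF_2 .\]
It leaves two problems.
\begin{enumerate}
\item The imperative language is not complete by itself, and \cite{HKMP22} asks for a purely imperative characterization. The sequel~\cite{HKMP25} obtains completeness by enlarging the language with a layer of simply typed terms, in which procedures receive closures as oracles. Its programs are recognized by a type inference that is cubic in the lambda-free case and a quadratic termination test.
\item The theorem does not say how much of the closure is needed. Neither does the equality $\lambda(\MPT)_2=\BFF_2$ of Kapron and Steinberg~\cite{KS18}, on which it rests. One $\MPT$ operator is known not to suffice. To our knowledge, it was not known whether finite compositions suffice, or whether a bounded number of factors does.
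\end{enumerate}

\paragraph{Our contribution.}
We solve both problems. For the first, we keep the syntax and the rules of~\cite{HKMP22} and add one rule, (D), for assignments $\s x:=\phi(\s y\up\s z)$. Let $\ST^+$ be the set of terminating programs typable in this system. Let $\SC^+\subseteq\ST^+$ be the set of typable programs that are \emph{counted}, meaning essentially that every loop counts down a variable. As in the completeness proof of~\cite{HKMP22}, the oracle ignores the padding of its input (\S\ref{ss:syntax}).

\begin{thm}\label{thm:main}
$\sem{\SC^+}=\sem{\ST^+}=\BFF_2$. Typability and membership in $\SC^+$ are decidable in linear time.
\end{thm}

Thus $\SC^+$ characterizes $\BFF_2$ with no lambda-terms, procedures, closures or termination hypothesis.

For the second problem we return to the original type system and consider operators of type $(\W\to\W)\to(\W\to\W)$, where $\W$ is the set of words. Let $X^{\circ k}$ be the set of compositions of $k$ operators from $X$, with $X^{\circ0}=\{\mathrm{id}\}$. Let $\lambda^k(X)\supseteq X^{\circ k}$ be the set of operators denoted by normal terms in which constants from $X$ are nested at most $k$ deep through their oracle arguments (\S\ref{ss:rank}). Let $\BFF^{(d)}$ be the class computable in time bounded by a second-order polynomial of depth at most $d$.

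\begin{thm}\label{thm:depth}
For every $d\ge1$:
\begin{enumerate}
\item $\BFF^{(d)}\subseteq\sem{\ST}^{\circ(d+1)}$ and $\BFF^{(d)}\not\subseteq\lambda^{d}(\sem{\ST})$;
\item $\BFF^{(d)}\subseteq\MPT^{\circ d}$ and $\BFF^{(d)}\not\subseteq\MPT^{\circ(d-1)}$.
\end{enumerate}
\end{thm}

So composition can replace the lambda closure in both earlier theorems, and both composition hierarchies are strict at every level. No bounded amount of nesting makes the original type system complete. The case $d=1$ also shows that the inclusion $\sem{\ST}\subseteq\MPT$ of~\cite{HKMP22} is strict.

\textit{Outline.} \S\ref{s:lang}--\S\ref{s:ex} present the language, the type system and examples. \S\ref{s:prop} bounds the runs of typable programs. Soundness is proved in \S\ref{s:sound}, completeness in \S\ref{s:comp} and the lower bounds in \S\ref{s:opt}. Type inference is treated in \S\ref{s:inf}.

\section{Related work}

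\paragraph{Tiering and declassification.}
The type discipline comes from Marion~\cite{Mar11}, and the counting of subwords in Lemma~\ref{lem:loop} is the argument of~\cite{Mar11,HKMP22}. Rule (D) is a form of declassification. A different form is studied in~\cite{HKMP24}: a new operator releases a length, capped by a value of the outermost tier. That paper characterizes $\BFF_2$ in a language with procedure calls, under aperiodicity and termination conditions.

\paragraph{Other characterizations of $\BFF_2$.}
The loop programs of~\cite{CK89} carry explicit size bounds. The tiered loop programs of Irwin, Royer and Kapron~\cite{IRK01} have their own constructs and a semantics in which bounds grow at run time. The principle that an oracle answer lies one tier away from its query appears there and in~\cite{DR07}. Approximating a second-order polynomial by witness queries, and playing the growth of answers against the number of short queries, is due to Kapron and Cook~\cite{KC96}; see also~\cite{IS04}. In \S\ref{s:comp} we arrange their idea so that it can be typed. Kapron and Steinberg~\cite{KS18} proved that $\MPT\ne\MPT^{\circ2}$. Our lower bound uses the standard device of following a chain of random keys, with key lengths organized along a tree.

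\section{Imperative programming language with oracles}\label{s:lang}

\subsection{Syntax and semantics}\label{ss:syntax}
Let $\W=\{0,1\}^*$. Let $v^{\le n}$ be the prefix of $v$ of length $\min(n,|v|)$, and let $v_{\up n}$ be the word $v^{\le n}10^k$ of length $n+1$. The syntax is that of~\cite{HKMP22}:
\begin{align*}
\s e&::=\s x\mid\s{op}(\s e_1,\dots,\s e_n)\mid\phi(\s e_1\up\s e_2),\\
\s c&::=\s{skip}\mid\s x:=\s e\mid\s c_1;\s c_2\mid\s{if}(\s e)\{\s c_1\}\,\s{else}\,\{\s c_0\}\mid\s{while}(\s e)\{\s c\}.
\end{align*}
A program has the form $\s c\ \s{return}\ \s x$. Some variables are designated as inputs and the others start at $\epsilon$. Commands have their usual meaning, and guards must evaluate to $0$ or $1$. A program is \emph{terminating} if it returns a value for all inputs and all oracles $\phi:\W\to\W$. As in~\cite{HKMP22}, we consider functionals with one function argument.

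Suppose that the \emph{input data} $\s e_1$ and the \emph{input bound} $\s e_2$ have values $v$ and $w$. In~\cite{HKMP22} the call $\phi(\s e_1\up\s e_2)$ submits $v_{\up|w|}$, and completeness is proved with the padded oracle $\tilde\phi(u10^k)=\phi(u)$. We adopt this convention throughout, so the call returns $\phi(v^{\le|w|})$. Some such convention is necessary, since otherwise no program can read $\phi(\epsilon)$. Our soundness results and lower bounds also hold without it, with query lengths increased by one.

\subsection{Neutral and positive operators}
Every operator symbol $\s{op}$ denotes a polynomial time function on words and is neutral or positive. It is \emph{neutral} if it is a constant, or a predicate, or always returns a contiguous subword of one of its arguments. It is \emph{positive} if it is not neutral and its result is at most a constant longer than its longest argument. Our constructions use only the constants $\epsilon,0,1$, the predicates $==$, $\ne$ and ``starts with $1$'', the neutral $\s{pred}$, which deletes the first letter, and the positive $\s{suc}_0,\s{suc}_1$, which prepend a letter.

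\subsection{Oracle machines}
Let $|\phi|(n)=\max_{|v|\le n}|\phi(v)|$. \emph{Second-order polynomials} are built from constants and $n$ by sums, products and applications of $|\phi|$. The \emph{depth} is the largest nesting of such applications. We use the cost model of Kapron and Cook: a query $q$ is one transition and takes time $1+|\phi(q)|$. By~\cite{KC96}, $\BFF_2=\bigcup_d\BFF^{(d)}$.

A \emph{lookahead revision} is a query longer than all earlier queries. An \emph{$\MPT$ machine} makes a bounded number of lookahead revisions, and runs in time polynomial in the largest length of its input and of the answers it receives. $\MPT$ is the class these machines compute. It is the same for unit-cost queries.

\begin{lem}[Known facts]\label{lem:known}\leavevmode
\begin{enumerate}
\item An $\MPT$ machine runs in second-order polynomial time~\cite{KS18}.
\item If $M$ and $M'$ run in second-order polynomial time, so does the machine that runs $M$ and answers its queries by running $M'$~\cite{KS17}.
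\item If $M$ runs in second-order polynomial time, there is an ordinary polynomial $P$ such that, at every moment of every run, the elapsed time is at most $P(m)$. Here $m$ is the largest length of the input and of the answers received so far~\cite{Coo92,KS18}.
\end{enumerate}
\end{lem}
For (3), replace all answers not yet received by $\epsilon$. The run so far is unchanged, and the size of the new oracle is at most $m$ everywhere.

\section{Type system}\label{s:ts}

\subsection{Tiers and typing judgments}
Tiers are natural numbers, and an environment $\Gamma$ gives a tier to each variable. A judgment $b:(t,\ctx)$ gives tier $t$ to an expression or command $b$ in the \emph{context} $(\ctx)$. The rules are in Figure~\ref{fig:ts}. All except (D) come from~\cite{HKMP22}. That paper has a safe operator typing environment as a parameter. Rule (OP) uses the largest one, which types every program that any other does.

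\begin{figure}[t]
\hrulefill\small
\begin{gather*}
\frac{\Gamma(\s x)=t}{\s x:(t,\ctx)}\,\text{(V)}\qquad
\frac{\forall i,\ \s e_i:(t_i,\ctx)\ \text{and}\ t\le t_i\le\tin\qquad t<\tin\text{ if $\s{op}$ is positive}}{\s{op}(\s e_1,\dots,\s e_n):(t,\ctx)}\,\text{(OP)}\\[6pt]
\frac{\s e_1:(t,\ctx)\qquad\s e_2:(\tout,\ctx)\qquad t<\tin\qquad t\le\tout}{\phi(\s e_1\up\s e_2):(t,\ctx)}\,\text{(OR)}\\[6pt]
\frac{}{\s{skip}:(0,\ctx)}\,\text{(SK)}\qquad
\frac{\s c:(t,\ctx)}{\s c:(t+1,\ctx)}\,\text{(SUB)}\qquad
\frac{\s e:(t,\ctx)\qquad\Gamma(\s x)\le t}{\s x:=\s e:(\Gamma(\s x),\ctx)}\,\text{(A)}\\[6pt]
\frac{\s c_1,\s c_2:(t,\ctx)}{\s c_1;\s c_2:(t,\ctx)}\,\text{(S)}\qquad
\frac{\s e,\s c_1,\s c_0:(t,\ctx)}{\s{if}(\s e)\{\s c_1\}\,\s{else}\,\{\s c_0\}:(t,\ctx)}\,\text{(C)}\\[6pt]
\frac{\s e:(t,\ctx)\quad\s c:(t,t,\tout)\quad1\le t\le\tout}{\s{while}(\s e)\{\s c\}:(t,\ctx)}\,\text{(W)}\qquad
\frac{\s e:(t,\tin,t)\quad\s c:(t,t,t)\quad1\le t}{\s{while}(\s e)\{\s c\}:(t,\tin,0)}\,(\text{W}_0)\\[8pt]
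\boxed{\frac{\Gamma(\s x)<\Gamma(\s z)\qquad\Gamma(\s x)<\tin\le\tout}{\s x:=\phi(\s y\up\s z):(\Gamma(\s x),\ctx)}\,\text{(D)}}
\end{gather*}
\hrulefill
\caption{The rules of~\cite{HKMP22} and the new rule (D)}\label{fig:ts}
\end{figure}

\subsection{Safe and counted programs}
\begin{defi}
A program is \emph{D-safe} if its command is typable, and \emph{safe} if it is typable without (D). It is \emph{counted} if the guard of every conditional is an application of a predicate, and every loop has the form $\s{while}(\s k\ne\epsilon)\{\s c;\s k:=\s{pred}(\s k)\}$, where $\s c$ does not assign $\s k$. We write $\ST$ and $\SC$ for the safe programs that are terminating and counted, respectively. We write $\ST^+$ and $\SC^+$ for their D-safe analogues.
\end{defi}

Counted programs terminate. We abbreviate
\[\s{for}^t\,\s y\,\{\s c\}\quad=\quad\s k:=\s y;\ \s{while}(\s k\ne\epsilon)\{\s c;\ \s k:=\s{pred}(\s k)\},\]
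where $\s k$ is fresh and has tier $t$. This command runs $\s c$ exactly $|\s y|$ times. Suppose that $1\le t\le\min(\Gamma(\s y),\tin)$. The command then has type $(t,\ctx)$ if $t\le\tout$ and $\s c:(t,t,\tout)$, and also if $\tout=0$ and $\s c:(t,t,t)$.

\subsection{Some intuitions}
In a safe program, data only flow from higher to lower tiers. Rule (D) puts no condition on $\s y$, so data of any tier may select the query. The \emph{length} of the answer is still controlled from above, because it is at most $|\phi|(|\s z|)$ and $\s z$ has a higher tier than $\s x$. The premise $\Gamma(\s x)<\tin$ keeps the answer from influencing any loop in progress. The premise $\tin\le\tout$ always holds in a loop body, and serves only to simplify type inference outside loops.

\section{Examples}\label{s:ex}

\begin{exa}[Iterating $\phi\circ\phi$]
The following program has input $\s x$, and superscripts show tiers.
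\[\s b^2:=\phi(\s v^3\up\s v^3);\quad\s{for}^2\,\s x^2\,\{\ \s u^1:=\phi(\s z^0\up\s b^2);\ \ \s z^0:=\phi(\s u^1\up\s u^1)\ \}\quad\s{return}\ \s z\]
It iterates $z\mapsto\phi(\phi(z^{\le|\phi(\epsilon)|}))$. This is the kind of functional that separates $\MPT$ from $\BFF_2$ in~\cite{KS18} and motivates closures in~\cite{HKMP25}. Three uses of (D) type it in the context $(3,3)$.
\end{exa}

\begin{exa}[Unbounded iteration]
The command $\s{for}^t\,\s x\,\{\s z:=\phi(\s z\up\s z)\}$ produces exponentially long words when $\phi(v)=vv1$. It is not typable. Rule (D) would need $\Gamma(\s z)<\Gamma(\s z)$, and rule (OR) would need $\tout<\tin$ in the body.
\end{exa}

\section{Properties of D-safe programs}\label{s:prop}

\subsection{Notation}
Fix a D-safe program and a typing derivation. An \emph{instruction} is an occurrence of an assignment or of a guard. The tier of an assignment is that of its variable. The tier of a loop or conditional is that of its guard. An instruction is \emph{inside} a loop if it occurs in the body, so the guard of a loop is not inside that loop. Let $\sigma\ge1$ bound the lengths of the constants in the program.

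\begin{lem}\label{lem:static}\leavevmode
\begin{enumerate}
\item Every subexpression of an expression of tier $t$ has tier at least $t$.
\item Every instruction of a loop or conditional of tier $t$ has tier at most $t$.
\item For an instruction inside some loop, $\tin$ is the least tier of a loop that it is inside, and $\tout$ is at least the tier of each such loop.
\item An expression of tier at least $\tin$ consists of variables and neutral operators. An instruction containing an oracle call has tier less than $\tin$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is read off (OP) and (OR). Item (2) holds because no rule gives a command a smaller tier than one of its subcommands. For (3), both loop rules set $\tin$ to the tier of the loop, and by (2) the innermost loop has the least tier. Both rules give the body a $\tout$ that is positive and at least the tier of the loop. Hence (W$_0$) is not used in a body, and $\tout$ does not change there. For (4), positive operators and rule (OR) yield tiers below $\tin$. Now use (1) and the premises of (A) and (D).
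\end{proof}

\subsection{Non-interference}
Write $\mu\approx_t\mu'$ if the stores $\mu,\mu'$ agree on all variables of tier at least $t$. The \emph{slice} $\s c^{\ge t}$ is obtained from $\s c$ by replacing every assignment, conditional and loop of tier less than $t$ by $\s{skip}$.

\begin{lem}\label{lem:ni}
Let $\s c$ be a subcommand in which no assignment of tier at least $t$ is typed by \textup{(D)}. Suppose that $\s c$ terminates from $\mu$ and that $\mu\approx_t\mu'$. Then $\s c^{\ge t}$ terminates from $\mu'$. It executes the same instructions of tier at least $t$ as $\s c$, in the same order and with the same values of all subexpressions. The final stores are $\approx_t$-equivalent.
\end{lem}
\begin{proof}
Use induction on the run of $\s c$. By Lemma~\ref{lem:static}(2), a removed command executes only instructions of tier less than $t$, so it preserves the $\approx_t$-class of the store. By Lemma~\ref{lem:static}(1) and rule (A), a retained instruction reads only variables of tier at least $t$. It therefore behaves identically in the two runs.
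\end{proof}

\subsection{Bounds on loops}
Suppose a loop of tier $t$ is entered with store $\mu$. A \emph{candidate} is a $\approx_t$-class of stores that agree with $\mu$ above tier $t$, and in which each variable of tier $t$ holds a subword of one of the following: $0$, $1$, a constant of the program, or a word $\mu(\s y)$ with $\Gamma(\s y)\ge t$. If $S\ge\sigma$ bounds the lengths of these words, the number of candidates is polynomial in $S$.

\begin{lem}\label{lem:loop}
In a terminating execution of a loop, the store always lies in a candidate, and no candidate occurs at two evaluations of the guard.
\end{lem}
\begin{proof}
Let $t$ be the tier of the loop. By Lemma~\ref{lem:static}, the body assigns no variable of tier above $t$. Its assignments of tier $t$ have $\tin=t$, so they are typed by (A) and use only neutral operators and variables of tier at least $t$. This proves the first claim. It also shows that Lemma~\ref{lem:ni} applies to the body. Hence the class at one evaluation of the guard determines both the value of the guard and the class at the next evaluation. A repetition would make this sequence periodic, and the loop would never exit.
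\end{proof}

Now consider a terminating execution of an outermost loop $L$ of tier $\tau$. Let $S$ be the maximum of $\sigma$ and the lengths in the entry store. For $t\le\tau$, let $S_t$ be the maximum of $S$ and the lengths of all values taken by variables of tier at least $t$. Let $A_t$ be the largest length of an answer received by an instruction of tier at least $t$ inside $L$, or $0$ if there is none.

\begin{lem}\label{lem:size}
There are polynomials $g,g'$, depending only on the program, such that:
\begin{enumerate}
\item $S_\tau=S$, and every input bound typed by \textup{(OR)} inside $L$ has length at most $S$;
\item the guard of any loop of tier at least $t$ is evaluated at most $g(S_t)$ times in total, and any command inside $L$ with $\tin\ge t$ is started at most $g(S_t)$ times;
\item for $t<\tau$, we have $A_t\le|\phi|(S_{t+1})$ and $S_t\le A_t+g'(S_{t+1})$.
\end{enumerate}
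\end{lem}
\begin{proof}
(1) Lemma~\ref{lem:loop} gives $S_\tau=S$. Such an input bound has tier $\tout\ge\tau\ge\tin$. By Lemma~\ref{lem:static}, it consists of neutral operators and variables of tier at least $\tau$.

(2) The loops around a loop of tier at least $t$ also have tier at least $t$. By Lemma~\ref{lem:loop}, one execution of any of these loops evaluates its guard a number of times polynomial in $S_t$. Multiply these bounds. A command is started at most once per iteration of the innermost loop around it, and that loop has tier $\tin$.

(3) An input bound in an instruction of tier at least $t$ is either covered by (1) or, under (D), is a variable of tier above $t$. This bounds $A_t$. Next, follow the maximum of $S_{t+1}$, $A_t$ and the lengths taken so far by variables of tier $t$. It starts at $\max(S_{t+1},A_t)$. An assignment of tier $t$ with $\tin=t$ does not increase it, by Lemma~\ref{lem:static}. Any other assignment of tier $t$ has $\tin>t$, so it is executed at most $g(S_{t+1})$ times. Its value is obtained by a fixed number of operators from variables of tier at least $t$ and answers of length at most $A_t$. Each execution therefore increases the maximum by at most a constant.
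\end{proof}

\section{Soundness}\label{s:sound}

\subsection{Second-order polynomial time}
\begin{thm}[Soundness]\label{thm:sound}
$\sem{\ST^+}\subseteq\BFF_2$.
\end{thm}
\begin{proof}
Consider an execution of an outermost loop. By Lemma~\ref{lem:size},
\[S_\tau=S,\qquad S_t\le|\phi|(S_{t+1})+g'(S_{t+1})\quad(t<\tau).\]
So $S_0$ is bounded by a second-order polynomial in $S$. The loop executes $O(g(S_0))$ instructions. Each evaluates a fixed expression on words of length at most $S_0$, which takes second-order polynomial time. A run of the program consists of a bounded number of such executions and a bounded number of other instructions. Second-order polynomials are closed under substitution, so the direct simulation runs in second-order polynomial time.
\end{proof}

\subsection{Bounded adaptivity of safe programs}
The lower bounds need a finer property of programs without (D). A \emph{batch machine} is an oracle machine that asks its queries in \emph{batches}: it writes down a list of queries, and then asks all of them.

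\begin{defi}
A batch machine has \emph{bounded adaptivity} if it runs in second-order polynomial time and there are a constant $r$ and a polynomial $P$ with the following property. The batches of any run can be cut into at most $r$ consecutive \emph{phases}, each of at most $P(m)$ batches. Here $m$ is the largest length of the input and of the answers received \emph{before} that phase. Let $\BA$ be the class these machines compute.
\end{defi}

\begin{prop}\label{prop:ba}
$\sem{\ST}\subseteq\BA\cap\MPT$.
\end{prop}
\begin{proof}
Let $c$ be the number of oracle calls in the program text. To \emph{tabulate} a loop on entry is to evaluate its guard on all candidates in parallel. This takes at most $c$ batches, and none if the guard has no oracle call. By Lemma~\ref{lem:loop}, the table supplies all values of the guard for that execution of the loop.

We simulate the program as follows. Outside loops, every query is a phase of its own. When an outermost loop $L$ of tier $\tau$ is entered with store $\mu$, we tabulate it, with one phase per batch. Then, for $t=\tau-1,\dots,0$, we run $L^{\ge t}$ from $\mu$ in a new phase. In this phase the guard of $L$ is read from its table, loops of tier exactly $t$ are tabulated whenever they are entered, and every other call is a batch of one query.

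By Lemma~\ref{lem:ni}, the slices terminate and reproduce the corresponding parts of the execution of $L$. The last slice is $L$ itself, so the simulation is correct. It evaluates a number of expressions polynomial in $S_0$, all on words of length at most $S_0$. As in Theorem~\ref{thm:sound}, it therefore runs in second-order polynomial time. The number of phases is bounded.

Consider the phase for $t$, and let $m$ be as in the definition. By Lemma~\ref{lem:known}(3), $S$ is polynomial in $m$. The previous slices show that $A_{t'}\le m$ for $t<t'<\tau$. By Lemma~\ref{lem:size}(3), $S_{t+1}$ is then polynomial in $m$. Take an instruction of the slice, inside $L$, that contains an oracle call. It has $\tin>t$ by Lemma~\ref{lem:static}(4). If it guards a loop of tier $t$, that loop is tabulated at most $g(S_{t+1})$ times. Otherwise the instruction is executed at most $g(S_{t+1})$ times. Both bounds come from Lemma~\ref{lem:size}(2). So the phase has $O(g(S_{t+1}))$ batches, which proves membership in $\BA$.

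All queries of this phase have length at most $S$, by Lemma~\ref{lem:size}(1). This includes tabulation, because candidates do not change the variables above tier $t$. Begin each such phase with a dummy query of length $S$, and in each of the other phases ask the longest query first. Then every phase has at most one lookahead revision. With Lemma~\ref{lem:known}(3), this gives an $\MPT$ machine.\footnote{The inclusion in $\MPT$ is stated in~\cite{HKMP22}, where it is deduced from finite lookahead revision of the program itself. The dummy query is needed in general. If the neutral operator $\s{drop}(\s y,\s z)$ deletes the first $|\s z|$ letters of $\s y$, the safe command $\s z:=\s y;\ \s{while}(\s z\ne\epsilon)\{\s u:=\phi(\s u\up\s{drop}(\s y,\s z));\s z:=\s{pred}(\s z)\}$ submits $|\s y|$ padded queries of increasing length.}
\end{proof}

\section{Completeness}\label{s:comp}

Fix $d\ge1$ and $F\in\BFF^{(d)}$, computed by a machine $M$ with a time bound of depth at most $d$. The input $x$ may be a tuple, in which case $|x|$ is its total length. A second-order polynomial of depth $i$ is an ordinary polynomial in $|x|$ and in terms $|\phi|(P)$ with $P$ of smaller depth. By induction on the depth, there is $p(n)=(n+2)^\kappa$, with $\kappa\ge1$, such that $M$ runs in time $B_d$ on every oracle, where
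\[B_0=p(|x|),\qquad B_i=p\bigl(B_{i-1}+|\phi|(B_{i-1})\bigr).\]

\subsection{Searching for witnesses}
Given words $q_1,\dots,q_i$, put
\[b_0=p(|x|),\qquad b_j=p\bigl(b_{j-1}+2|\phi(q_j)|\bigr).\]
The sequence is \emph{admissible} if $|q_j|\le b_{j-1}$ for all $j$. A word $q$ \emph{improves} $q_j$ if $|q|\le b_{j-1}$ and $|\phi(q)|>2|\phi(q_j)|$.

\begin{lem}\label{lem:wit}
Let $q_1,\dots,q_d$ be admissible. Within $b_d$ transitions, $M$ halts or asks a query that improves some $q_j$. All queries up to the first such event have length at most $b_{d-1}$.
\end{lem}
\begin{proof}
Take a finite initial part of the run with no improving query. Let $\psi$ agree with $\phi$ on the queries of this part and be $\epsilon$ elsewhere. Then $|\psi|(b_{j-1})\le2|\phi(q_j)|$ for all $j$. By induction on $j$, the bounds $B_j$ for $\psi$ satisfy $B_j\le b_j$. The run on $\psi$ extends the chosen part and halts within time $b_d$. This gives the first claim.

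Suppose that $q$ is the first query longer than $b_{d-1}$ and that no earlier query is improving. Define $\psi$ from the part before $q$, and then set $\psi(q)=0^{b_d}$. Since $b_0\le\dots\le b_{d-1}<|q|$, we still have $B_d\le b_d$. But the query $q$ alone takes time $b_d+1$, a contradiction.
\end{proof}

Let $R_{d+1}(q_1,\dots,q_d)$ run $M$ up to the first such event. It returns $(0,F(\phi)(x))$ if $M$ halts. Otherwise it returns $(j,q)$, where $q$ is the last query and $j$ is least such that $q$ improves $q_j$.

For $i=d,\dots,1$, a \emph{round} at level $i$ computes $(j,w)=R_{i+1}(q_1,\dots,q_i)$ and, if $j=i$, replaces $q_i$ by $w$. The procedure $R_i(q_1,\dots,q_{i-1})$ has three steps.
\begin{enumerate}
\item Set $q_i=\epsilon$ and perform $b_{i-1}+1$ rounds.
\item Set $n_i=|\phi(q_i)|$ and perform $n_i$ more rounds.
\item Return the last pair $(j,w)$.
\end{enumerate}
The length of each of the two loops is known when that loop starts. This is what will make the procedure typable.

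\begin{lem}\label{lem:rounds}
On admissible arguments, $R_i$ returns $(0,F(\phi)(x))$ or a pair $(j,w)$ such that $1\le j<i$ and $w$ improves $q_j$. In particular, $R_1$ returns $(0,F(\phi)(x))$.
\end{lem}
\begin{proof}
Use downward induction on $i$, starting from Lemma~\ref{lem:wit}. By the induction hypothesis, rounds preserve admissibility. A round with $j\ne i$ produces a pair of the required form and leaves $q_i$ unchanged, so all later rounds produce the same pair.

Suppose that every round has $j=i$. Each round then at least doubles $|\phi(q_i)|+1$. Hence $n_i\ge2^{b_{i-1}+1}-1$, which is the number of words of length at most $b_{i-1}$. But $q_i$ takes more than $n_i$ values among these words, and they are distinct because $|\phi(q_i)|$ increases. This is a contradiction.
\end{proof}

\subsection{Clocked machines}
A \emph{stack machine} has a finite control and finitely many stacks holding words. In one step it can push, pop or test a stack, or overwrite its \emph{answer stack} with the value of $\phi$ on its \emph{query stack}. These two stacks are distinct and initially empty. Inputs and outputs are held in designated stacks, and the answer stack may be an output. The machine is \emph{clocked} if, for some $\eta\ge1$ and every oracle, it halts within $(n+2)^\eta$ steps on inputs of total length $n$.

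Representing a tape by two stacks, we see that any oracle machine whose number of transitions is polynomial in $n$, for all oracles, is simulated by a clocked machine. Such a machine need not read its answers to the end. The map $y\mapsto\phi(y)$ is also computed by a clocked machine.

\begin{lem}\label{lem:clock}
Let $Q$ be a clocked machine. Let the variables $\overline{\s y}$ have tier at least $t+3$, and the variables $\overline{\s z}$ tier $t$. There is a counted command, written $\overline{\s z}:=Q(\overline{\s y})$, that computes $Q$ and assigns only $\overline{\s z}$ and fresh variables. It has type $(t+3,\ctx)$
\begin{enumerate}
\item using \textup{(D)}, if $t+3\le\tin\le\tout$;
\item without \textup{(D)}, if $t+3\le\tin$ and $\tout=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\s s$ of tier $t+2$ and $\s h$ of tier $t+1$. Set $\s s:=\s{suc}_1(1)$ and run $\s{for}^{t+3}\,\s y\,\{\s s:=\s{suc}_1(\s s)\}$ for each input $\s y$. Set $\s h:=\epsilon$ and run $\s h:=\s{suc}_1(\s h)$ inside $\eta$ nested loops $\s{for}^{t+2}\,\s s$. Now $|\s h|=(n+2)^\eta$.

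Keep the stacks and the bits of the control state in variables of tier $t$. Initialize them, run $\s{for}^{t+1}\,\s h\,\{\s{step}\}$, and copy the outputs to $\overline{\s z}$. Here $\s{step}$ is a loop-free command of tier $t$ that performs one step of $Q$, or nothing if $Q$ has halted. Every successor in the whole command has a tier below its $\tin$, as (OP) requires.

A query is performed by $\s{ans}:=\phi(\s{qry}\up\s h)$. No truncation occurs, since $Q$ pushes at most $|\s h|$ letters. At this assignment, $\Gamma(\s{ans})=\Gamma(\s{qry})=t$ and $\Gamma(\s h)=\tin=t+1$. In case (1), rule (D) applies. In case (2), the loop is typed by (W$_0$), so $\tout=t+1$ in its body, and (OR) and (A) apply.
\end{proof}

There is a clocked machine $Q_M$ that computes $R_{d+1}(q_1,\dots,q_d)$ from $x,\phi(q_1),\dots,\phi(q_d)$. It computes the numbers $b_j$ and simulates at most $b_d$ transitions of $M$. To test whether a query improves $q_j$, it reads at most $2|\phi(q_j)|+1$ letters of the answer.

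\subsection{Completeness without closure}
\begin{thm}[Completeness]\label{thm:complete}
$\BFF_2\subseteq\sem{\SC^+}$.
\end{thm}
\begin{proof}
We program $R_1$. The pair $(j,w)$ is held in a variable $\s w$ and flags $\s f_1,\dots,\s f_d$, with $\s f_i=1$ exactly when $j=i$. Put $\theta_i=5(d-i)$ and assign tiers as follows.
\[\begin{array}{c|ccccc}
\text{variable}&\s q_i,\s f_i,\s w&\s b_i&\s a_i&\s n_i&\s x\\\hline
\text{tier}&0&\theta_i&\theta_i+3&\theta_i+4&\theta_0+3
\end{array}\]
Let $\s c_{d+1}$ be $(\s f_1,\dots,\s f_d,\s w):=Q_M(\s x,\s a_1,\dots,\s a_d)$. For $i=d,\dots,1$, define
\begin{align*}
\s r_i\ =\ {}&\s a_i:=\phi(\s q_i\up\s b_{i-1});\quad\s b_i:=1^{p(|\s b_{i-1}|+2|\s a_i|)};\quad\s c_{i+1};\\
&\s{if}(\s f_i==1)\{\s q_i:=\s w\}\,\s{else}\,\{\s{skip}\},\\[4pt]
\s c_i\ =\ {}&\s q_i:=\epsilon;\quad\s r_i;\quad\s{for}^{\theta_i+4}\,\s b_{i-1}\,\{\s r_i\};\\
&\s n_i:=\phi(\s q_i\up\s b_{i-1});\quad\s{for}^{\theta_i+4}\,\s n_i\,\{\s r_i\}.
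\end{align*}
The assignments to $\s b_i$ stand for commands given by Lemma~\ref{lem:clock}. The program is
\[\s b_0:=1^{p(|\s x|)};\quad\s c_1\quad\s{return}\ \s w .\]
It is counted. By admissibility, no $\s q_i$ is truncated. Hence $\s r_i$ performs a round and $\s c_i$ computes $R_i$. By Lemma~\ref{lem:rounds}, the program computes $F$.

For typing, let $\tout=\theta_0+3$ throughout and consider contexts with $\tin\le\tout$. By Lemma~\ref{lem:clock}, $\s c_{d+1}$ has tier $3$ whenever $\tin\ge3$. We show by downward induction that, for $i\le d$, the command $\s c_i$ has tier $\theta_i+4$ whenever $\tin\ge\theta_i+5$. Note that $\Gamma(\s b_{i-1})=\theta_i+5$. So (D) types the assignment to $\s n_i$. All three copies of $\s r_i$ have $\tin\ge\theta_i+4$. In each copy, (D) types the assignment to $\s a_i$, and Lemma~\ref{lem:clock} types the computation of $\s b_i$. The command $\s c_{i+1}$ is typable with tier at most $\theta_i+3$, and the conditional has tier $0$. By (SUB) and (S), $\s r_i$ has tier $\theta_i+4$, and hence so do both loops and $\s c_i$. The whole program is typed with $\tin=\tout$.
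\end{proof}

\subsection{Completeness by composition}
\begin{thm}\label{thm:upper}
Every operator $F\in\BFF^{(d)}$ lies in $\sem{\SC}^{\circ(d+1)}$ and in $\MPT^{\circ d}$.
\end{thm}
\begin{proof}
Consider any fixed sequence of clocked machines, each applied to the input and to earlier outputs. It is implemented by a program of $\SC$: use Lemma~\ref{lem:clock}(2), lowering $t$ by $3$ from one machine to the next. We define operators $G_1,\dots,G_{d+1}$ of this form.

Code $(j,w)$ as $1^j0w$, and let $\psi_i=(G_i\circ\dots\circ G_{d+1})(\phi)$. For $i\ge2$ and admissible arguments, we ensure that
\[\psi_i(0w)=\phi(w),\qquad\psi_i(1\langle x,q_1,\dots,q_{i-1}\rangle)=R_i(q_1,\dots,q_{i-1}).\]
The first equation costs one query and a final selection by the first letter of the input. We describe how the second is obtained.

The operator $G_{d+1}$ asks for $\phi(q_1),\dots,\phi(q_d)$ and runs $Q_M$. For $i\le d$, the operator $G_i$ acts on an oracle $\psi$ as follows.
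\begin{enumerate}
\item It asks for $\psi(0q_1),\dots,\psi(0q_{i-1})$ and computes $b_{i-1}$ from the answers.
\item It sets $q_i=\epsilon$ and performs $b_{i-1}+1$ rounds.
\item It asks for $\psi(0q_i)$.
\item It performs as many rounds as that answer has letters.
\item It returns $\psi(1\langle x,q_1,\dots,q_i\rangle)$.
\end{enumerate}
A round asks for $\psi(1\langle x,q_1,\dots,q_i\rangle)$ and reads at most $i+b_{i-1}+2$ letters. It replaces $q_i$ by $w$ only if the answer is $1^i0w$ with $|w|\le b_{i-1}$. Steps 2 and 4 are therefore clocked for every $\psi$. For $\psi=\psi_{i+1}$, the last round leaves $q_i$ unchanged by Lemma~\ref{lem:rounds}, so step 5 returns the value of $R_i$. Finally, $G_1$ takes $x$ itself as input and deletes the leading $0$ of its result. Then $F=G_1\circ\dots\circ G_{d+1}$.

For $\MPT$, replace $G_d\circ G_{d+1}$ by a single machine. It asks for $\phi(q_1),\dots,\phi(q_{d-1})$, makes a dummy query of length $b_{d-1}$, and executes $R_d$ using $Q_M$. It aborts rather than ask a further query longer than $b_{d-1}$. By Lemma~\ref{lem:wit}, it never aborts on admissible arguments. It makes at most $d$ lookahead revisions. The number of rounds and the cost of each are polynomial in the lengths of the input and of the answers received. So it is an $\MPT$ machine. The other $d-1$ factors are in $\MPT$ by Proposition~\ref{prop:ba}.
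\end{proof}

\section{Optimality}\label{s:opt}

\subsection{The rank of a term}\label{ss:rank}
An operator in $\lambda(\sem{\ST})_2$ is denoted by a $\beta$-normal, $\eta$-long term $\lambda\phi.\lambda x.s$, where
\[s::=z\mid\phi(s)\mid G(\lambda z.s_0,s_1,\dots,s_n),\]
$z$ ranges over word variables and $G\in\sem{\ST}$. Define the \emph{rank} by $\rk(z)=0$, $\rk(\phi(s))=\rk(s)$ and
\[\rk\bigl(G(\lambda z.s_0,s_1,\dots,s_n)\bigr)=\max\bigl(1+\rk(s_0),\rk(s_1),\dots,\rk(s_n)\bigr).\]
The class $\lambda^k(\sem{\ST})$ consists of the operators denoted by terms of rank at most $k$.

\begin{lem}\label{lem:rank}
For $k\ge1$, $\lambda^k(\sem{\ST})\subseteq\MPT^{\circ(k-1)}\circ\BA$.
\end{lem}
\begin{proof}
Fix $s$ of rank at most $k$. A \emph{request} consists of a subterm of $s$ of word type, or the term $\phi(z)$, together with values for the word variables in scope. Code it as a self-delimiting prefix followed by the value of the innermost variable. Let $E_j(\phi)$ map each request of rank at most $j$ to its value, and all other words to $\epsilon$. Evaluating a request bottom-up takes a bounded number of calls to $\phi$, and a bounded number of runs of constants $G$ on oracles $\lambda z.s_0$ with $\rk(s_0)<j$.

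For $j=1$, use the $\BA$ machines of Proposition~\ref{prop:ba}. Each $s_0$ is an iterate of $\phi$ applied to a variable. So a batch of $G$ is answered by a bounded number of batches to $\phi$. The resulting machine runs in second-order polynomial time. By Lemma~\ref{lem:known}(3), everything $G$ has seen before one of its phases has length polynomial in the lengths of the request and of the earlier answers of $\phi$. Hence $E_1\in\BA$.

For $j\ge2$, use the $\MPT$ machines. Replace a query $w$ of $G$ by the request for $s_0$ with $z=w$, and a call to $\phi$ by a request for $\phi(z)$. This defines an operator $T_j$, computed in second-order polynomial time, with $E_j=T_j\circ E_{j-1}$. During one run of $G$, all query lengths are shifted by the same amount. So $T_j$ makes boundedly many lookahead revisions on every oracle, and $T_j\in\MPT$. Finally, let the outermost machine form the request for $s$ from $x$.
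\end{proof}

\subsection{A hard functional of depth $d$}
Define $H_d(\phi)(x)$ as follows. Start with $z=x$ and $u_0=\dots=u_d=2|x|$, and repeat two steps.
\begin{enumerate}
\item Let $w=\phi(z)$. For $i=1,\dots,d$ in turn, if $|z|\le u_{i-1}$, replace $u_i$ by $\max(u_i,|w|)$.
\item If $w\in z'10^*$ for a word $z'$ with $|z'|\le u_{d-1}$, and at most $2u_d$ queries have been made, continue with $z=z'$. Otherwise output $w$.
\end{enumerate}
Put $U_0=2|x|$ and $U_i=U_{i-1}+|\phi|(U_{i-1})$. The inequalities $u_i\le U_i$ are invariant. Every query has length at most $U_{d-1}$, so every answer has length at most $U_d$. There are at most $2U_d+1$ queries. The time is thus polynomial in $U_d$, and $H_d\in\BFF^{(d)}$.

\begin{thm}\label{thm:lower}
$H_d\notin\MPT^{\circ(d-1)}\circ\BA$.
\end{thm}

The idea is to make the oracle describe many successive subtasks of rapidly growing size. The outer machine cannot lengthen its queries for all of them. It must hand some subtask over in a query that is too short to carry any intermediate result. One run of the inner machines then has to solve that whole subtask.

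\begin{proof}
Suppose that $H_d$ is computed by $M_d\circ\dots\circ M_1$, where $M_1$ has bounded adaptivity and the others are $\MPT$ machines. Let $C_1=M_1$. Let $C_h$ run $M_h$ and answer each of its queries by a fresh run of $C_{h-1}$. The batches of $C_h$ are those of the runs of $M_1$ within it.

Let $r$ bound the number of phases of $M_1$ and the number of lookahead revisions of each other $M_h$. Let $P$ be a nondecreasing polynomial that bounds the phases of $M_1$ and satisfies Lemma~\ref{lem:known}(3) for every $C_h$. Choose an integer $a\ge2$ with $P(N+1)<N^a/2$ for all $N\ge2$. Put $K=r+2$, and let $n$ be a large even number.

\emph{The oracle.} Take the complete $K$-ary tree of height $d$. Give its nodes, in preorder, the \emph{scales} $n,n^a,n^{a^2},\dots$, and write $N(v)$ for the scale of $v$. Each inner node owns one \emph{key}, and each leaf $v$ owns $N(v)$ keys. List the keys as $k_0,\dots,k_J$, in the preorder of their owners. The key of the root is $k_0=x=0^{n/2}$. The other keys are independent uniformly random words. The length of each is the scale of its owner's parent.

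For $j<J$, with $v$ the owner of $k_j$, make the table entry
\[k_j\longmapsto(k_{j+1})_{\up N(v)} .\]
The parent of the owner of $k_{j+1}$ is $v$ or precedes $v$, so $k_{j+1}$ is not truncated. Let $\phi$ be given by the first applicable entry, and by $\epsilon$ if there is none.

We claim that with positive probability the keys are distinct and the following holds.
\begin{itemize}
\item[(U)] For all $h$, all $j\ge1$ and all $y$ with $|y|\le|k_j|/2$: if a batch of $C_h^\phi(y)$ contains $k_j$, then an earlier batch contains $k_{j-1}$.
\end{itemize}
Fix $h,j,y$. Let $\phi_j$ be the oracle obtained by deleting the entries with indices $j-1$ and $j$. It is independent of $k_j$ and agrees with $\phi$ outside $\{k_{j-1},k_j\}$. If (U) fails for $h,j,y$, the runs on $\phi$ and $\phi_j$ coincide until the first batch containing $k_j$ is submitted. So the run on $\phi_j$ asks $k_j$. That run asks at most $T=P(N_{\max}+1)$ queries, where $N_{\max}$ is the largest scale. The probability of failure is therefore at most $T2^{-|k_j|}$.

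There are fewer than $2^{|k_j|/2+1}$ words $y$, and $|k_j|\ge n$. Including collisions, the total probability of failure is at most $2dJT\,2^{-n/2}+J^22^{-n}$. As $J$ and $T$ are polynomial in $n$, this is less than $1$ for large $n$. Fix distinct keys satisfying (U).

\emph{The last key must be asked.} We check by induction that $H_d$ queries $k_0,\dots,k_J$ in order, with this invariant: once a key other than $k_J$ has been processed, and its owner $v$ has depth $i$, we have $u_{i'}\ge N(v)$ for all $i'\ge i$. For the root, this holds initially. For another node $v$, the invariant for its parent gives $|z|\le u_{i'-1}$ for all $i'\ge i$, and the answer has length $N(v)+1$. So step 1 establishes the invariant.

The length of the next key is the scale of an inner node already processed, so it is at most $u_{d-1}$. The number of queries made is at most the sum of the scales up to $v$, which is at most $2N(v)\le2u_d$. So step 2 continues with the next key.

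Thus $H_d$ outputs $\phi(k_J)=\epsilon$. If $\phi(k_J)$ is changed to $0$, it outputs $0$. Hence $C_d^\phi(x)$ asks $k_J$.

\emph{The last key cannot be asked.} Let $\ell(v)$ be the largest index of a key owned in the subtree of $v$. Say that a run \emph{completes} $v$ if some batch contains $k_{\ell(v)}$ and no earlier batch contains a key of index at least $\ell(v)$. We have shown that $C_d^\phi(x)$ completes the root. Since $|x|=n/2$, this contradicts the following statement, which we prove by induction on $h\ge1$.
\begin{quote}
If $v$ has height $h$ and $|y|\le N(v)/2$, then $C_h^\phi(y)$ does not complete $v$.
\end{quote}
Suppose that it does, and let $k_f$ be the key of $v$. For $f<j\le\ell(v)$, we have $|k_j|\ge N(v)\ge2|y|$. Let $\beta_j$ be the position of the first batch containing $k_j$. Applying (U) downwards from $\ell(v)$ shows that these batches exist and that
\[\beta_f<\beta_{f+1}<\dots<\beta_{\ell(v)} .\]
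Let $v_1,\dots,v_K$ be the children of $v$. Put $\gamma_i=\beta_{\ell(v_i)}$, and let $N_i$ be the largest scale in the subtree of $v_i$.

No batch before $\gamma_i$ contains a key of index at least $\ell(v_i)$. For indices up to $\ell(v)$ this follows from the displayed order, and for larger ones from the definition of completing $v$. So the input and all answers received before batch $\gamma_i$ have length at most $N_i+1$. Moreover, for $i<K$,
\begin{equation}\label{eq:gap}
P(N_i+1)<N_i^a/2=N(v_{i+1})/2 .
\end{equation}

Let $h=1$, so that the $v_i$ are leaves. Then $\gamma_{i+1}-\gamma_i\ge N(v_{i+1})$. The phase containing batch $\gamma_i$ has at most $P(N_i+1)$ batches. By~\eqref{eq:gap}, it does not contain batch $\gamma_{i+1}$. So there are at least $K>r$ phases, a contradiction.

Let $h\ge2$. Let $y_i$ be the query of $M_h$ that is being answered when batch $\gamma_i$ is submitted. The run of $C_{h-1}$ on $y_i$ completes $v_i$. By the induction hypothesis, $|y_i|>N(v_i)/2$. On the other hand, $y_i$ and all earlier queries of $M_h$ were written within time $P(N_i+1)$. By~\eqref{eq:gap}, they are all shorter than $y_{i+1}$. So $M_h$ makes a lookahead revision after $y_i$ and no later than $y_{i+1}$. This gives $K-1>r$ revisions, a contradiction.
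\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The inclusions follow from Theorem~\ref{thm:upper}. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:rank}, $H_d\notin\lambda^d(\sem{\ST})$. Since the identity is in $\BA$, also $H_d\notin\MPT^{\circ(d-1)}$.
\end{proof}

\section{Decidability of type inference}\label{s:inf}

We work on a random access machine. A program is given as a syntax tree with numbered variables. Its operators are labelled as predicates, other neutral operators, or positive operators.

\begin{thm}\label{thm:inf}
Whether a program is D-safe, whether it is safe, and whether it is counted are decidable in linear time.
\end{thm}
\begin{proof}
Introduce an unknown tier for each variable, each occurrence of an expression or command, and each component of the root context. Add an unknown $\mathbf0$ that is at most all the others. Treat three cases for the root context separately:
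\[\text{(a) }\tout=\mathbf0;\qquad\text{(b) }\mathbf0<\tout<\tin;\qquad\text{(c) }\mathbf0<\tout\text{ and }\tin\le\tout .\]
Each case determines the rule for every loop: (W$_0$) for outermost loops in case (a), and (W) otherwise. The context of every occurrence is then a known pair of unknowns.

The only remaining choice, apart from (SUB), is between (D) and the pair (A), (OR) for an assignment $\s x:=\phi(\s y\up\s z)$. Inside loops, and everywhere in case (c), we have $\tin\le\tout$. There the premises of (A) and (OR) give
\[\Gamma(\s x)\le\Gamma(\s y)<\tin\le\tout=\Gamma(\s z),\]
so (D) applies as well, and we choose it. Elsewhere (D) cannot apply. To test safety, we never choose (D). Rule (SUB) is absorbed by requiring the tier of a command to be at least, rather than equal to, the tier that its rule gives.

We obtain linearly many constraints of the forms $u\le v$ and $u<v$. View each as an edge from $u$ to $v$. If a strict edge lies on a cycle, there is no solution. Otherwise, give each unknown the largest number of strict edges on a path to it from $\mathbf0$. This is a solution, and it gives $\mathbf0$ the value $0$. The test and the solution take linear time, using strongly connected components~\cite{Tar72}.

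To test whether the program is counted, traverse it once and check the form of each loop and guard. Mark the counter of a loop while visiting its body, except for the final decrement, and reject any assignment to a marked variable.
\end{proof}

Since $\SC^+\subseteq\ST^+$, Theorems~\ref{thm:sound}, \ref{thm:complete} and~\ref{thm:inf} prove Theorem~\ref{thm:main}.

\section{Conclusion and future work}

Tiered while programs capture $\BFF_2$ once data of low tier may choose a query whose length is bounded from a higher tier. Without that rule, the closure can be reduced to composition but not to bounded nesting: running times of depth $d$ need $d+1$ programs in the worst case.

Our completeness proof uses $5d+4$ tiers and a program of size exponential in $d$, and we do not know the optimal values. It would also be interesting to describe each class $\sem{\ST}^{\circ k}$ exactly by a restriction on the use of (D). The other question of~\cite{HKMP22}, on purely functional languages, is not addressed here.

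\end{document}
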